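\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{enumerate,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{fact}[proposition]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\I}{\mathcal{I}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\slt}{\mathfrak{sl}_3}
\newcommand{\Sym}{\mathrm{Sym}_3}
\newcommand{\tp}{\mathsf{T}}
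\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\title[Normal forms for special Cremona transformations]{Normal forms for special Cremona transformations with three-dimensional base locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G. Staglian\`o proved that the base locus of a special cubic Cremona transformation of $\PP^6$ is either a Pfaffian threefold of degree $14$ or a conic bundle of degree $13$, and he found examples of the second kind by computer. We determine all these transformations, by closed formulas and up to projective equivalence. Those of the second kind send a point $x$ to the solution $C$ of a Lyapunov equation $A(x)^{\tp}C+CA(x)=2Q(x)$, where $A$ is a traceless and $Q$ a symmetric $3\times3$ matrix of linear forms. Their moduli space is rational of dimension $34$. We also obtain structure theorems for the special quadro-quintic transformations of $\PP^8$, and deduce that the special Cremona transformations with three-dimensional base locus form exactly five irreducible families.
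\end{abstract}

\maketitle

\section*{Introduction}
A Cremona transformation $\varphi:\PP^n\dashrightarrow\PP^n$ over $\CC$ is called \emph{special} when its base scheme $\B$ is smooth and irreducible. Its \emph{type} $(\delta_1,\delta_2)$ records the degrees of the forms defining $\varphi$ and $\varphi^{-1}$. We call two maps \emph{equivalent} if they differ by projectivities of the source and of the target. Crauder and Katz \cite{CK89} classified the special Cremona transformations with $\dim\B\leq2$. For $\dim\B=3$, the work of Crauder--Katz, Ein--Shepherd-Barron and Staglian\`o gives the following list.

\begin{theorem}[\cite{CK91,ESB,St13,St}]\label{known}
If $\varphi$ is special and $\dim\B=3$, then one of the following holds:
\begin{enumerate}[(1)]
\item\label{c1} $n=5$, the type is $(5,5)$, and $\B$ is defined by the maximal minors of a $5\times6$ matrix of linear forms;
\item\label{c2} $n=6$, the type is $(3,5)$, and $\B$ is a Pfaffian threefold of degree $14$ with $K_\B=0$;
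\item\label{c3} $n=6$, the type is $(3,5)$, and $\B$ is a conic bundle over $\PP^2$, of degree $13$ and sectional genus $12$;
\item\label{c4} $n=8$, the type is $(2,5)$, and $\B$ is a Fano threefold blown up at a point, of degree $13$ and sectional genus $8$;
\item\label{c5} $n=8$, the type is $(2,5)$, and $\B$ is a scroll over a rational surface with $K^2=5$, of degree $12$ and sectional genus $6$.
\end{enumerate}
\end{theorem}

The dichotomy between \eqref{c2} and \eqref{c3} is the main theorem of \cite{St}. All five cases occur. Examples of \eqref{c2} and \eqref{c4} are in \cite{ESB} and \cite{HKS}, while examples of \eqref{c3} and \eqref{c5} were obtained by computer algebra in \cite{St,St20} and \cite{St16}. However, Theorem~\ref{known} gives only necessary conditions. In case \eqref{c3}, for instance, it does not say which conic bundles occur, what their equations are, or in how many families they come. Our aim is to answer these questions.

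We introduce two cubic rational maps $\psi_1$ and $\psi_2$. Each $\psi_i$ comes with a closed subset $\Sigma_i$ of its base scheme $Z_i$ and with a group $G_i$ of projectivities.

The first map is classical. Let $\PP^{20}$ be the space of skew-symmetric $7\times7$ matrices, and let $\psi_1:\PP^{20}\dashrightarrow\PP^6$ be given by the $6\times6$ Pfaffians. Here $\Sigma_1$ is the locus of matrices of rank $2$, and $G_1=\mathrm{PGL}_7$ acts by congruence.

For the second, let $\slt$ and $\Sym$ be the spaces of traceless and of symmetric $3\times3$ matrices, and let $\PP^{13}$ be the projective space of pairs $(A,Q)\in\slt\oplus\Sym$. Define $\psi_2:\PP^{13}\dashrightarrow\PP^6$ by
\begin{equation}\label{psi2}
\psi_2(A,Q)=\left[\,\det A\ :\ (A^{\tp})^2Q-A^{\tp}QA+QA^2-\tfrac12\tr(A^2)\,Q\,\right].
\end{equation}
Where $\det A\neq0$, this is the point $[1:C]$, with $C\in\Sym$ the solution of the Lyapunov equation $A^{\tp}C+CA=2Q$. Viewing $Q$ as a quadratic form, put
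\[
\Sigma_2=\{A=0\}\ \cup\ \{\rk A=1,\ Q|_{\ker A}=0\}.
\]
Let $G_2$ be the $15$-dimensional group of the projectivities
\begin{equation}\label{group}
(A,Q)\mapsto\left(gAg^{-1},\ c\,g^{-\tp}(Q+A^{\tp}T+TA)\,g^{-1}\right),\qquad g\in\mathrm{SL}_3,\ c\in\CC^*,\ T\in\Sym .
\end{equation}

We call a linear subspace \emph{admissible} if it is disjoint from $\Sigma_i$ and meets $Z_i$ transversally. For both maps a general $\PP^6$ is admissible. Our main result is the following.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}[(i)]
\item\label{main1} A rational map $\PP^6\dashrightarrow\PP^6$ is a special cubic Cremona transformation if and only if it is equivalent to the restriction of $\psi_1$ or of $\psi_2$ to an admissible $\PP^6$. The map $\psi_1$ gives case \eqref{c2} of Theorem~\ref{known}, and $\psi_2$ gives case \eqref{c3}.
\item\label{main2} The restrictions of $\psi_i$ to two admissible subspaces of dimension $6$ are equivalent if and only if the subspaces lie in the same $G_i$-orbit.
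\end{enumerate}
\end{theorem}

The substance of the theorem lies in case \eqref{c3}. That a threefold as in case \eqref{c2} is defined by a matrix of linear forms can also be read from the classification of Calabi--Yau threefolds of degree at most $14$ in $\PP^6$, due to G. and M. Kapustka \cite{KK}. We include a short direct argument.

To treat the quadratic cases, consider the space $\PP^{13}$ of pairs $(\Omega,W)$, where $\Omega$ is a skew-symmetric $4\times4$ matrix and $W$ is a $4\times2$ matrix. Let $\Omega^{*}$ be the Pfaffian adjoint, which is linear in $\Omega$ and satisfies $\Omega^{*}\Omega=\Pf(\Omega)\,\mathrm{Id}$. Put
\[
\psi_3:\PP^{13}\dashrightarrow\PP^8,\quad \psi_3(\Omega,W)=[\Pf\Omega:\Omega^{*}W],\qquad \Sigma_3=\{\Omega=0,\ \rk W=1\},
\]
and define $Z_3$ and admissibility as before.

\begin{theorem}\label{quadratic}
\leavevmode
\begin{enumerate}[(i)]
\item\label{q1} Up to equivalence, the transformations in case \eqref{c4} are exactly the restrictions of $\psi_3$ to an admissible $\PP^8$.
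\item\label{q2} Let $\varepsilon:Y\to\PP^2$ be the blow-up of four fixed points in general position. In case \eqref{c5}, the base locus is the tautologically embedded scroll $\PP_Y(\varepsilon^*\G\otimes\omega_Y^{-1})$, where $\G$ is a stable bundle of rank $2$ on $\PP^2$ with $c_1=0$ and $c_2=3$. A general such $\G$ occurs.
\end{enumerate}
\end{theorem}

Part \eqref{q1} says that the construction of Hulek, Katz and Schreyer \cite{HKS} accounts for all of case \eqref{c4}. The surface $Y$ of part \eqref{q2} is the one used for the example in \cite{St16}. Together, the two theorems determine the families; see Table~\ref{tab}.

\begin{corollary}\label{families}
The three-dimensional base loci of special Cremona transformations form exactly five irreducible families, one for each case of Theorem~\ref{known}. Each family is a unirational open subset of the Hilbert scheme. In cases \eqref{c2} and \eqref{c3} the dimensions are $98$ and $82$. The moduli space of the transformations in case \eqref{c3}, up to equivalence, is birational to $\PP^{34}$.
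\end{corollary}

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|l|}
\hline
Case & $n$ & Type & $\deg\B$ & Normal form\\
\hline
\eqref{c1} & $5$ & $(5,5)$ & $15$ & kernel of a $5\times6$ matrix\\
\eqref{c2} & $6$ & $(3,5)$ & $14$ & kernel of a skew-symmetric $7\times7$ matrix\\
\eqref{c3} & $6$ & $(3,5)$ & $13$ & solution of $A^{\tp}C+CA=2Q$, with $\tr A=0$\\
\eqref{c4} & $8$ & $(2,5)$ & $13$ & solution of $\Omega\,C=W$, with $\Omega$ skew-symmetric\\
\eqref{c5} & $8$ & $(2,5)$ & $12$ & quadrics through $\PP_Y(\varepsilon^*\G\otimes\omega_Y^{-1})$\\
\hline
\end{tabular}
\medskip
\caption{The five families with three-dimensional base locus.}\label{tab}
\end{table}

We take Theorem~\ref{known} as our starting point, and we do not treat base loci of higher dimension. In case \eqref{c5} we do not describe the open set of bundles $\G$ that occur, and we quote \cite{St16} for its being non-empty. The arguments given here use no computer.

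Section~\ref{prelim} collects known results and three general lemmas. In Section~\ref{lyap} we study the base scheme of $\psi_2$. Section~\ref{proofmain} contains the proof of Theorem~\ref{main}, which in case \eqref{c3} has three steps. We show that the conic bundle is flat. We then resolve the bundle of the planes of the conics, which produces matrices $A$ and $Q$. Finally we find the equation of the conics, and a connecting homomorphism turns it into the relation $\tr A=0$. Theorem~\ref{quadratic} is proved in Section~\ref{proofquad}, and Corollary~\ref{families} in Section~\ref{secfam}.

\section{Preliminaries}\label{prelim}
We write $H$ for the hyperplane class and $K$ for the canonical class of $\B$. For a vector bundle $\E$, we denote by $\PP(\E)$ the bundle of its rank one quotients.

\subsection{Known properties of the base loci}

\begin{fact}[{\cite{ESB}, see also \cite[\S1.3]{St}}]\label{factgeneral}
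If $\varphi$ is special of type $(\delta_1,\delta_2)$, then $h^0(\I_\B(\delta_1-1))=0$ and $h^0(\I_\B(\delta_1))=n+1$. Moreover $H^i(\I_\B(k))=0$ for $i\geq1$ and $k\geq\delta_1-1$.
\end{fact}

Thus two special transformations are equivalent exactly when their base loci are projectively equivalent. The blow-up of $\B$ maps onto $\PP^n$ by the complete system $|\I_\B(\delta_1)|$, so every proper subsystem has base points on it. In other words:
\begin{equation}\label{span}
\text{forms of degree $\delta_1$ that generate the sheaf $\I_\B$ span $H^0(\I_\B(\delta_1))$.}
\end{equation}

\begin{fact}[{\cite[Lemmas~2.1 and 2.3, \S2.5]{St}}]\label{factcubic}
Every special cubic Cremona transformation of $\PP^6$ is as in case \eqref{c2} or \eqref{c3}, and $\B$ is linearly normal. In case \eqref{c2} one has $c_3(\B)=-98$. In case \eqref{c3} there is a surjective morphism $f:\B\to\PP^2$ with $K+H=L$, where $L=f^*\O(1)$, and
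\[
H^3=13,\qquad H^2L=9,\qquad HL^2=2.
\]
\end{fact}

\begin{fact}[\cite{St13}, see also \cite{St16}]\label{factquad}
In case \eqref{c4}, $\B$ is the projection from one of its points of a smooth anticanonically embedded Fano threefold $X\subset\PP^9$ of degree $14$. In case \eqref{c5}, $\B=\PP_Y(\E)$ with $H$ the tautological class, where $Y$ is a smooth rational surface with $K_Y^2=5$, and $c_1(\E)^2=20$, $c_2(\E)=8$.
\end{fact}

\subsection{Three lemmas}

\begin{lemma}\label{open}
The base loci of special Cremona transformations form an open subset of the Hilbert scheme of $\PP^n$.
\end{lemma}
\begin{proof}
A small deformation of $\B$ is smooth and connected. By Fact~\ref{factgeneral}, the $n+1$ forms of degree $\delta_1$ deform with $\B$, and they still generate the ideal sheaf. On the blow-up, with exceptional divisor $E$, the number $(\delta_1H-E)^n$ stays equal to $1$. So the deformed map is birational.
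\end{proof}

\begin{lemma}\label{restrict}
Let $\psi:\PP^m\dashrightarrow\PP^n$ be a dominant map, given by forms of degree $\delta$ with zero scheme $Z$, whose general fibre is open in a linear space. Let $\Sigma\subset Z$ be closed, of codimension greater than $n$ in $\PP^m$. Assume that $Z\setminus\Sigma$ is smooth and irreducible of codimension $n-3$. Then the subspaces $\PP^n\subset\PP^m$ that miss $\Sigma$ and meet $Z$ transversally form a dense open subset of the Grassmannian. The restriction of $\psi$ to any of them is a special Cremona transformation with base locus the threefold $Z\cap\PP^n$.
\end{lemma}
\begin{proof}
The conditions are open. By Bertini's theorems a general $\PP^n$ satisfies them and meets $Z$ in an irreducible threefold. Over this open set the schemes $Z\cap\PP^n$ form a smooth proper family. Hence they are all connected, and the degree $(\delta H-E)^n$ of $\psi|_{\PP^n}$ is constant. This degree is $1$, because a general $\PP^n$ meets a general fibre of $\psi$ in one point.
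\end{proof}

\begin{lemma}\label{products}
Suppose that $H=N+N'$ on $\B$, with $h^0(N)\geq2$. Then $h^0(N')\leq1$ in case \eqref{c3}, and $h^0(N')\leq3$ in case \eqref{c4}.
\end{lemma}
\begin{proof}
In both cases $\B$ is linearly normal. So the products of two independent sections of $N$ with $k$ independent sections of $N'$ form a $1$-generic $2\times k$ matrix of linear forms. Its $2\times2$ minors vanish on $\B$, and they are linearly independent \cite{Ei88}. In case \eqref{c3} no quadric contains $\B$, so $k\leq1$. If $k=4$, the six minors satisfy the Pl\"ucker relation. This is impossible in case \eqref{c4}, where a basis of $H^0(\I_\B(2))$ is algebraically independent.
\end{proof}

\section{The base scheme of the Lyapunov map}\label{lyap}

\subsection{A matrix factorization}
For $A\in\slt$, define two endomorphisms of $\Sym$ by
\[
\Lambda_A(C)=A^{\tp}C+CA,\qquad \Gamma_A(Q)=(A^{\tp})^2Q-A^{\tp}QA+QA^2-\tfrac12\tr(A^2)\,Q .
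\]
Put $\Delta=\det A$ and $p=\frac12\tr(A^2)$. Let $\alpha$ and $\beta$ be left multiplication by $A^{\tp}$ and right multiplication by $A$ on all $3\times3$ matrices. They commute, and by the Cayley--Hamilton theorem $\alpha^3=p\alpha+\Delta$ and $\beta^3=p\beta+\Delta$. Therefore
\begin{equation}\label{mf}
\Lambda_A\Gamma_A=\Gamma_A\Lambda_A=(\alpha+\beta)(\alpha^2-\alpha\beta+\beta^2-p)=2\Delta .
\end{equation}
This use of the Cayley--Hamilton theorem is standard for linear matrix equations; see \cite{Ja}. If $a_1,a_2,a_3$ are the eigenvalues of $A$, we also have $\det\Lambda_A=\prod_{i\leq j}(a_i+a_j)=-8\Delta^2$.

By \eqref{mf}, the fibre of $\psi_2$ over $[1:C]$ is the open subset $\Delta\neq0$ of the linear space $\{\Lambda_A(C)=2Q\}$. Moreover $\Gamma_A(Q+\Lambda_A(T))=\Gamma_A(Q)+2\Delta T$. It follows that $G_2$ preserves the linear system defining $\psi_2$. It also preserves $\Sigma_2$. The traceless matrices of rank $1$ form a cone of dimension $4$, and the quadratic forms vanishing on a given plane form a space of dimension $3$. Hence $\dim\Sigma_2=6$.

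\subsection{A quadric bundle}
We write points of $\PP^2$ as column vectors $v$. Let $[v]$ be the skew-symmetric matrix with $[v]w=v\times w$. Let $\A\subset\slt\otimes\O_{\PP^2}$ be the subbundle of rank $5$ with fibres $\{A:Av=0\}$. For $S\in\Sym$, the matrix $S[v]$ is traceless and kills $v$, and it is zero exactly when $S$ is a multiple of $vv^{\tp}$. So we have an exact sequence
\begin{equation}\label{seqA}
0\longrightarrow\O(-3)\xrightarrow{\ vv^{\tp}\ }\Sym\otimes\O(-1)\xrightarrow{\ S\mapsto S[v]\ }\A\longrightarrow0 .
\end{equation}
Define $\widetilde Z\subset\PP^{13}\times\PP^2$ by imposing successively the equations
\begin{equation}\label{eqZ}
Av=0,\qquad v^{\tp}Qv=0,\qquad \tr(QS)=0\quad\text{where } S\in\Sym,\ S[v]=A .
\end{equation}
Where the first two hold, $\tr(QS)$ does not depend on the choice of $S$, and it is a section of $\O(2,-1)$. The trace pairing between $\Sym/\CC vv^{\tp}$ and $\{Q:v^{\tp}Qv=0\}$ is perfect. Hence each fibre of $\widetilde Z\to\PP^2$ is a smooth quadric in $\PP^9$, and $\widetilde Z$ is smooth and irreducible of dimension $10$. The construction is $\mathrm{SL}_3$-equivariant, with $v\mapsto gv$ and $S\mapsto gSg^{\tp}$.

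\begin{proposition}\label{propZ}
The projection $\widetilde Z\to\PP^{13}$ has positive-dimensional fibres over $\Sigma_2$. Over the complement of $\Sigma_2$, it is an isomorphism onto the scheme $Z_2\setminus\Sigma_2$.
\end{proposition}
\begin{proof}
We first compute the scheme-theoretic fibre over $(A,Q)$, with $Q=(q_{ij})$. If $\rk A\geq2$, it is empty or a reduced point. If $A=0$, it is the conic $v^{\tp}Qv=0$. If $\rk A=1$, we may assume that $A$ is the elementary matrix $E_{13}$, so that $v=(a,b,0)^{\tp}$. We can take $S=E_{11}$ on the chart $b=1$, and $S=-E_{12}-E_{21}-bE_{22}$ on the chart $a=1$. On both charts, \eqref{eqZ} becomes
\[
q_{11}=0,\qquad 2q_{12}\,a+q_{22}\,b=0 .
\]
This is a line if $(A,Q)\in\Sigma_2$, and otherwise it is empty or a reduced point. Thus over $\PP^{13}\setminus\Sigma_2$ the projection is a closed immersion. Its image $Z'$ is smooth and irreducible of codimension $3$. It remains to compare $Z'$ with $Z_2$.

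Near a point with $\rk A=2$, the hypersurface $\Delta=0$ is smooth, because $\adj A$ is not scalar. By \eqref{mf}, the cokernel of $\Lambda_A$ is a maximal Cohen--Macaulay sheaf on this hypersurface \cite{Ei80}. Hence it is locally free, and its rank is $2$ since $\det\Lambda_A=-8\Delta^2$. In suitable local bases we then have
\[
\Lambda_A=\diag(1,1,1,1,\Delta,\Delta),\qquad \Gamma_A=2\diag(\Delta,\Delta,\Delta,\Delta,1,1).
\]
So $Z_2$ is the zero scheme, on $\Delta=0$, of the class of $Q$ in the cokernel. Under the trace pairing, the dual of the cokernel is $\{S'\in\Sym:AS'+S'A^{\tp}=0\}$. Let $v$ span $\ker A$ and write $A=S[v]$. Then this dual contains $vv^{\tp}$, and it contains $S$ because $AS=S[v]S$ is skew-symmetric. These two elements are independent at each point, so they form a local frame. Hence $Z_2=Z'$ where $\rk A\geq2$. Taking closures gives $Z'\subseteq Z_2$.

At $A=E_{13}$ we have $\Gamma_A(Q)=-q_{11}E_{33}$, so $Z'$ and $Z_2\setminus\Sigma_2$ have the same support. Write $A=(a_{ij})$ and $\Gamma_A(Q)=(\gamma_{ij})$. At a point with $A=E_{13}$ and $q_{11}=0$, differentiation gives
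\[
d\gamma_{22}=2q_{12}\,da_{32}-q_{22}\,da_{31},\qquad d\gamma_{23}=q_{22}\,da_{21}-2q_{12}\,da_{22},
\]
and $d\gamma_{33}\equiv-dq_{11}$ modulo the $da_{ij}$. Outside $\Sigma_2$ we have $(q_{12},q_{22})\neq(0,0)$, so these three differentials are independent. Therefore $Z_2=Z'$ at these points too.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}
By Section~\ref{lyap}, Lemma~\ref{restrict} applies to $\psi_2$. By Proposition~\ref{propZ}, the base locus of an admissible restriction is isomorphic to the subscheme of $\PP^6\times\PP^2$ given by \eqref{eqZ}. Let $H$ and $L$ be the hyperplane classes of the two factors. The five equations have classes $H+L$ (three times), $H+2L$ and $2H-L$. Hence
\begin{equation}\label{invariants}
\deg\B=H^3(H+L)^3(H+2L)(2H-L)=13,\qquad K=L-H .
\end{equation}

Lemma~\ref{restrict} also applies to $\psi_1$, which sends a matrix of rank $6$ to its kernel. Indeed, it is classical that $Z_1\setminus\Sigma_1$ is smooth and irreducible, of codimension $3$ and degree $14$, and that $\Sigma_1$ has codimension $10$. This is the example of \cite[\S4.2]{ESB}.

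We have proved one implication in part \eqref{main1}. From now on $\varphi$ is any special cubic Cremona transformation of $\PP^6$. We let $V=\CC^7$ be the vector space underlying the source, so that $V^*=H^0(\B,H)$.

\subsection{The threefolds of degree \texorpdfstring{$14$}{14}}\label{pfaff}
Assume that we are in case \eqref{c2}. On a projective manifold with trivial canonical bundle, a non-zero holomorphic $1$-form has no zeros \cite{Be}. As $c_3(\B)\neq0$, we get $H^1(\O_\B)=0$, and $H^2(\O_\B)=0$ by duality. Together with Kodaira vanishing and Facts~\ref{factgeneral} and \ref{factcubic}, this shows that $\B$ is arithmetically Cohen--Macaulay. Since $K=0$, it is arithmetically Gorenstein.

By the theorem of Buchsbaum and Eisenbud \cite{BE}, the minimal resolution of $\B$ over the polynomial ring $R$ has the form
\[
0\to R(-7)\to\bigoplus_i R(e_i-7)\xrightarrow{\ M\ }\bigoplus_i R(-e_i)\to R ,
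\]
where $M$ is skew-symmetric and the last map is given by its submaximal Pfaffians. We have $e_i\geq3$ for all $i$, and $M_{ij}$ has degree $7-e_i-e_j$. If some $e_i\geq4$, then by minimality a column of $M$ vanishes, which is absurd. So $M$ is a $7\times7$ matrix of linear forms. At a point $x$ with $\rk M(x)\leq2$ all the Pfaffians would be singular. Hence $M$ embeds $\PP^6$ in $\PP^{20}\setminus\Sigma_1$. The image is transversal to $Z_1$, because $\B$ is smooth of dimension $3$.

Suppose that $M'$ is another admissible embedding with the same base locus. After a congruence, we may assume that $M$ and $M'$ have proportional vectors of Pfaffians; call the first one $y$. The columns of $M'$ are linear syzygies of $y$, so $M'=Mh$ for a constant matrix $h$. Then $Mhy=0$, so $y(x)$ is an eigenvector of $h$ for general $x$. Since $\varphi$ is dominant, $h$ is scalar. This proves both parts of the theorem for $\psi_1$.

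\subsection{Flatness of the conic bundle}
For the rest of the section we are in case \eqref{c3}, with $f$ and $L$ as in Fact~\ref{factcubic}. Each component of a general fibre of $f$ has degree $2$, since $H=-K$ on it. As $HL^2=2$, a general fibre is a smooth conic.

\begin{lemma}\label{flat}
All fibres of $f$ have dimension $1$.
\end{lemma}
\begin{proof}
Suppose that the fibre over $o\in\PP^2$ contains a surface. Pull back the pencil of lines through $o$, and write $L=N+D$, where $D\neq0$ is the fixed part. Note that $L$ is numerically trivial on $D$. A general hyperplane section of $\B$ has canonical class $L$, with $L^2H=2$ and $LDH=0$. So $D^2H$ is even by adjunction, and negative by the Hodge index theorem. On the other hand $0\leq N^2H=2+D^2H$. Hence $N^2H=0$, and the moving part of the pencil defines a morphism $\mu:\B\to\PP^1$.

A general fibre $N_1$ of $\mu$ is a smooth irreducible surface, fibred in conics over a line through $o$. Its hyperplane section has degree $9-\deg D$. It has genus $2$, because $(K+N+H)NH=LNH=2$. Thus $h^0(N_1,H)\leq9-\deg D$, and $h^0(\B,H-N)\geq\deg D-2$. Lemma~\ref{products} now gives $\deg D\leq3$.

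The curve $D\cap N_1$ is the fibre of $N_1$ over $o$, so it is connected of degree $2$. In particular some component $D_0$ of $D$ is mapped onto $\PP^1$ by $\mu$. Such a component is not a plane. Hence it is unique and has multiplicity one in $D$. So the general fibre of $\mu|_{D_0}$ is reduced, connected and of degree $2$.

An irreducible surface of degree at most $3$ is either a cubic in $\PP^3$ or a surface of minimal degree. In the second case, the general fibre of any morphism onto a curve is a disjoint union of lines. Therefore $D=D_0$ is a cubic surface in $\PP^3$, and $\omega_D=\O_D(-H)$. But adjunction on $\B$ gives $\omega_D=\O_D(2L-H-N)=\O_D(-H-N)$. So $N|_D$ is trivial, which is a contradiction.
\end{proof}

\subsection{The planes of the conics}
By Lemma~\ref{flat}, $f$ is flat. The divisor $H-K$ is $f$-ample, so $R^1f_*\O_\B(H)=0$. Hence $\E=f_*\O_\B(H)$ is locally free of rank $3$ and commutes with base change. Each fibre of $f$ has degree $2$, so it spans exactly a plane. Thus we have an exact sequence of vector bundles
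\[
0\to\K\to V^*\otimes\O_{\PP^2}\to\E\to0,
\]
and $\B$ is a divisor in $\PP(\E)\subset\PP^6\times\PP^2$.

\begin{lemma}\label{kernel}
The divisor $\B\subset\PP(\E)$ has class $2H-L$, and $\K\simeq\O(-1)^{\oplus3}\oplus\O(-2)$.
\end{lemma}
\begin{proof}
Let $2H+bL$ be the class of $\B$, and let $c_1,c_2$ be the Chern classes of $\E$. Adjunction and Fact~\ref{factcubic} give
\[
c_1-3+b=1,\qquad 2c_1+b=9,\qquad 2(c_1^2-c_2)+bc_1=13 .
\]
So $b=-1$, $c_1=5$ and $c_2=16$. It follows that the rank $4$ bundle $\K^*(-1)$ has Chern classes $1$ and $0$.

We claim that $H^0(\E(-1))=H^0(\B,H-L)=0$. A member of $|H-L|$ would be a surface of degree $4$. Since $h^0(L)=3$, it would lie in a $\PP^3$. Every cubic through $\B$ would then contain this $\PP^3$, which is absurd.

Thus $H^1(\K(-1))=0$. We also have $H^0(\K)=0$. By Serre duality, $\K^*(-1)$ is $0$-regular, and hence globally generated. Since its second Chern class is zero, three general sections are everywhere independent. So $\K^*(-1)$ is an extension of $\O(1)$ by $\O^{\oplus3}$, and this extension splits.
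\end{proof}

Consequently $\PP(\E)$ is defined in $\PP^6\times\PP^2$ by equations
\begin{equation}\label{planes}
A(x)v=0,\qquad v^{\tp}Q(x)v=0,
\end{equation}
where $A$ and $Q$ are $3\times3$ matrices of linear forms and $Q$ is symmetric. The forms of bidegree $(1,j)$ vanishing on $\B$ are the sections of $\K(j)$. Hence the only freedom in \eqref{planes} is to replace $A$ by $PA$, with $P\in\mathrm{GL}_3$, and $Q$ by a non-zero multiple of
\[
Q_T=Q+TA+(TA)^{\tp},
\]
where $T$ is an arbitrary constant $3\times3$ matrix. Since $\K$ is a subbundle,
\begin{equation}\label{onto}
\text{the map } V\to\CC^3,\ x\mapsto A(x)v, \text{ is surjective for every } v\neq0 .
\end{equation}

\subsection{The equation of the conics}
Let $s\in H^0(S^2\E(-1))$ be an equation of $\B$ in $\PP(\E)$. Let $\F$ be the rank $4$ bundle defined by the first three equations in \eqref{planes}, that is, by
\begin{equation}\label{seqF}
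0\to\O(-1)^{\oplus3}\to V^*\otimes\O\to\F\to0 .
\end{equation}
Its symmetric square has the resolution
\[
0\to\O(-2)^{\oplus3}\to V^*\otimes\O(-1)^{\oplus3}\to S^2V^*\otimes\O\to S^2\F\to0 .
\]
From these two sequences we get
\begin{equation}\label{cohF}
H^0(\F(-3))=0,\qquad H^0(S^2\F)=S^2V^*,\qquad h^0(S^2\F(-1))=3 .
\end{equation}
By Serre duality, $H^2(\O(-4))$ is the space of column vectors, so $H^2(\O(-4))^{\oplus3}$ is the space of $3\times3$ matrices. Then \eqref{seqF} gives
\begin{equation}\label{relations}
H^1(\F(-3))=\{P:\ \tr(PA(x))=0\text{ for all }x\},\qquad H^1(\F(-2))=\CC^3 .
\end{equation}
The first group is thus the space of linear relations among the entries of $A$. Multiplication by a linear form $\lambda$ on $\PP^2$, written as a row vector, sends $P$ to $\lambda P$.

Multiplication by $v^{\tp}Qv$ gives an exact sequence
\[
0\to\F(-3)\to S^2\F(-1)\to S^2\E(-1)\to0 .
\]
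Let $\partial:H^0(S^2\E(-1))\to H^1(\F(-3))$ be its connecting homomorphism. By \eqref{cohF}, we may identify $\ker\partial$ with $H^0(S^2\F(-1))$.

\begin{lemma}\label{invertible}
The matrix $\partial(s)$ is invertible.
\end{lemma}
\begin{proof}
Otherwise $\lambda\,\partial(s)=0$ for some $\lambda\neq0$. Then $\lambda s$ lifts to $H^0(S^2\F)=S^2V^*$. The lift is a non-zero quadric containing $\B$, against Fact~\ref{factgeneral}.
\end{proof}

We replace $A$ by $\partial(s)A$. Now $A$ is traceless and $\partial(s)=\mathrm{Id}$. The last expression in \eqref{eqZ} therefore makes sense, and it defines a section
\[
s_Q=\tr(QS)\in H^0(S^2\E(-1)),\qquad S[v]=A(x).
\]

\begin{lemma}\label{boundary}
The matrix $\partial(s_Q)$ is a non-zero multiple of $\mathrm{Id}$.
\end{lemma}
\begin{proof}
Choose local splittings $A\mapsto S_i$ of \eqref{seqA}, and write $S_i-S_j=g_{ij}\,vv^{\tp}$. The cocycle $(g_{ij})$ represents the extension class in $H^1(\A^*(-3))$. This class is not zero, because $\mathrm{Hom}(\O(-1),\O(-3))=0$.

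The bundle $\A^*$ is given by \eqref{seqF} with $\slt$ in place of $V$. So \eqref{relations} yields $H^1(\A^*(-3))=\CC\cdot\mathrm{Id}$. The linear map $A:V\to\slt$ induces a map $\A^*\to\F$, and on $H^1$ this is the inclusion of $\CC\cdot\mathrm{Id}$ in $H^1(\F(-3))$. Finally, the sections $\tr(QS_i)$ are local lifts of $s_Q$ to $S^2\F(-1)$, and their differences are $g_{ij}\,v^{\tp}Qv$. Hence $\partial(s_Q)$ is the image of the extension class.
\end{proof}

It remains to adjust $Q$. On $\PP(\F)$ we have $Av=0$, so the matrix $AS$ does not depend on the choice of $S$. For a constant matrix $T$ we get
\begin{equation}\label{theta}
s_{Q_T}=s_Q+\theta_T,\qquad \theta_T=2\tr(TAS)\in H^0(S^2\F(-1)).
\end{equation}

\begin{lemma}\label{adjust}
The linear map $T\mapsto\theta_T$ is onto $H^0(S^2\F(-1))$, and its kernel is $\Sym$.
\end{lemma}
\begin{proof}
Put $\eta=\adj(S)v$. We have the identities
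\[
AS=S[v]S=[\eta],\qquad \adj A=\adj([v])\adj(S)=v\,\eta^{\tp}.
\]
The first shows that $\theta_T=0$ for symmetric $T$, and that $\theta_{[u]}=-4\,\eta^{\tp}u$ for $u\in\CC^3$. By \eqref{cohF}, it suffices to prove that $\theta_{[u]}\neq0$ when $u\neq0$.

If $\theta_{[u]}=0$, the second identity shows that the three quadrics $\adj(A(x))\,u$ vanish on $\B$. So they vanish identically. They are the $2\times2$ minors of the composite $\bar A(x):\CC^3\to\CC^3/\CC u$ of $A(x)$ with the projection. Thus the maps $\bar A(x)$ form a linear space of maps of rank at most $1$. Such maps either have their images in a common line or kill a common plane. Both alternatives contradict \eqref{onto}.
\end{proof}

\subsection{Conclusion of the proof}\label{conclusion}
By Lemma~\ref{boundary}, we can rescale $s$ so that $s-s_Q\in\ker\partial$. By Lemma~\ref{adjust}, we can then replace $Q$ by some $Q_T$ so that $s=s_Q$. We have obtained a linear map
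\[
\iota=(A,Q):V\to\slt\oplus\Sym
\]
such that $\B\subset\PP^6\times\PP^2$ is defined by the pull-backs of the equations \eqref{eqZ}.

Suppose that for some $x\neq0$ the vector $\iota(x)$ is zero or represents a point of $\Sigma_2$. By Proposition~\ref{propZ}, the fibre of $\B\to\PP^6$ over $x$ then has positive dimension, which is absurd. Hence $\iota$ embeds $\PP^6$ in $\PP^{13}\setminus\Sigma_2$. By the same proposition, $\PP^6\cap Z_2=\B$ as schemes. Since $\B$ is a smooth threefold, this $\PP^6$ is admissible. By \eqref{span}, $\varphi$ is equivalent to $\psi_2|_{\PP^6}$. This completes part \eqref{main1}.

For part \eqref{main2}, recall that $G_2$ preserves the linear system of $\psi_2$. So subspaces in the same orbit give equivalent maps. Conversely, let $\iota=(A,Q)$ and $\iota'=(A',Q')$ be admissible embeddings with the same base locus $\B\subset\PP^6$. By \eqref{invariants}, both projections $\B\to\PP^2$ are given by $|K+H|$. After acting with $\mathrm{SL}_3$, we may assume that they agree.

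For each embedding, the five equations \eqref{eqZ} define the smooth subvariety $\B\subset\PP^6\times\PP^2$ of codimension $5$. Their differentials are therefore independent along $\B$, and the first four are minimal generators of $\bigoplus_jH^0(\K(j))$. Hence $A'=PA$ and $Q'=c\,Q_T$, with $P$ invertible and $c\neq0$.

The two fifth equations define the same divisor in $\PP(\E)$, so they are proportional. By Lemma~\ref{boundary}, their images under $\partial$ are non-zero multiples of the relations $\tr A=0$ and $\tr(PA)=0$. Thus $P$ is scalar, and after rescaling $\iota'$ we have $A'=A$. Now $s_Q+\theta_T$ is proportional to $s_Q$. Applying $\partial$ shows that the two are equal, so $\theta_T=0$. By Lemma~\ref{adjust}, $T$ is symmetric. So $\iota$ and $\iota'$ differ by an element of $G_2$. \qed

\begin{remark}
The inverse transformation is explicit too. At a general point $[t:C]$, it is the solution $x$ of the six linear equations
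\[
A(x)^{\tp}C+CA(x)=2t\,Q(x).
\]
These equations are dependent for $t=0$, because $\tr(\adj(C)\,\Lambda_A(C))=2\det C\,\tr A=0$. So the maximal minors of their $6\times7$ matrix are divisible by $t$. The quotients are the quintics defining $\varphi^{-1}$.
\end{remark}

\section{Proof of Theorem \ref{quadratic}}\label{proofquad}

\subsection{The threefolds of degree \texorpdfstring{$13$}{13}}
The fibre of $\psi_3$ over $[1:C]$ is open in the linear space $\{W=\Omega C\}$. The part of $Z_3$ where $\Omega\neq0$ is a vector bundle of rank $4$ over the smooth quadric $\{\Pf\Omega=0\}\subset\PP^5$. It is dense in $Z_3$, since every $W$ is killed by some skew-symmetric matrix of rank $2$. At a point $(0,W)$, the Jacobian matrix of the nine quadrics has rank $5$ if $\rk W=2$, and rank $3$ if $\rk W=1$. Thus $Z_3\setminus\Sigma_3$ is smooth and irreducible of codimension $5$. Since $\dim\Sigma_3=4$, Lemma~\ref{restrict} applies.

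Consider the Grassmannian $\mathbb{G}(1,5)\subset\PP^{14}$ of the matrices
\begin{equation}\label{block}
\begin{pmatrix}zJ&-W^{\tp}\\ W&\Omega\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
that have rank $2$. The quadrics defining $\psi_3$ are the nine Pl\"ucker quadrics that do not involve $z$. So $Z_3$ is the image of the birational projection of $\mathbb{G}(1,5)$ from its point $\Omega=W=0$, and $\deg Z_3=13$. Hence the admissible restrictions belong to case \eqref{c4}.

Conversely, let $\B$ be as in case \eqref{c4}, and let $X\subset\PP^9$ be as in Fact~\ref{factquad}. We claim that $X$ has Picard number one. By Mori and Mukai \cite{MM}, there are three families of Fano threefolds of degree $14$ with larger Picard number. In each of them we can write $-K_X=N_0+N_0'$ as follows.
\begin{itemize}
\item No.~2.7, the blow-up of a quadric threefold along the intersection of two quadric sections. Let $h$ be the hyperplane class and $e$ the exceptional divisor. Take $N_0=2h-e$ and $N_0'=h$. They have at least $2$ and $5$ sections.
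\item No.~2.8, a double cover of the blow-up of $\PP^3$ at a point, with anticanonical branch divisor. With the analogous notation, take $N_0=h-e$ and $N_0'=h$. They have at least $3$ and $4$ sections.
\item No.~3.2, a divisor of class $2\xi+(2,3)$ in $\PP(\O\oplus\O(-1,-1)^{\oplus2})$ over $\PP^1\times\PP^1$, with $\xi$ the tautological class. Take $N_0=(1,0)$ and $N_0'=\xi+(1,1)$. They have at least $2$ and $6$ sections.
\end{itemize}
Vanishing at the centre of projection imposes at most one condition on a linear system. So in each case we obtain $H=N+N'$ on $\B$ with $h^0(N)\geq2$ and $h^0(N')\geq4$. This contradicts Lemma~\ref{products} and proves the claim.

By the theorem of Gushel' and Mukai (see \cite{Mu}), a prime Fano threefold of genus $8$ is a transversal linear section $\mathbb{G}(1,5)\cap\PP^9$. Choose the coordinates \eqref{block} so that the centre of projection is $\Omega=W=0$. The Grassmannian is arithmetically Cohen--Macaulay, so the Pl\"ucker quadrics remain independent on $\PP^9$. The nine that do not involve $z$ therefore form a basis of $H^0(\I_\B(2))$. Thus $\varphi$ is equivalent to the restriction of $\psi_3$ to a $\PP^8$. Their Jacobian matrix has rank $5$ along $\B$, so this $\PP^8$ is admissible. This proves part \eqref{q1}.

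\subsection{The threefolds of degree \texorpdfstring{$12$}{12}}
Let $\B=\PP_Y(\E)$ be as in Fact~\ref{factquad}, and let $D=c_1(\E)$, an ample class. The sectional genus is $6$, so $(K_Y+D)D=10$ and $K_YD=-10$. Then
\[
(D+2K_Y)D=(D+2K_Y)^2=0 .
\]
By the Hodge index theorem, $D=-2K_Y$. Hence $Y$ is the quintic del Pezzo surface, and we have a blow-up $\varepsilon:Y\to\PP^2$ as in the statement.

On each exceptional curve, $\E$ is ample of degree $2$, so it is $\O(1)^{\oplus2}$. Thus $\E\otimes\omega_Y$ is trivial on these curves. By \cite{Sch}, it is the pull-back of a vector bundle $\G$ on $\PP^2$. We find $c_1(\G)=0$ and $c_2(\G)=8+K_YD+K_Y^2=3$.

A non-zero section of $\G$ would give a surface in $|H+K_Y|$ on $\B$, of degree $12+K_YD=2$. Since $h^0(-K_Y)=6$, six independent linear forms on $\PP^8$ would vanish on this surface. It would then be a subscheme of a plane, which is impossible. Hence $H^0(\G)=0$, that is, $\G$ is stable.

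By Barth \cite{Ba}, the moduli space of such bundles is irreducible of dimension $9$. For $\E=\varepsilon^*\G\otimes\omega_Y^{-1}$, consider the following conditions: $H^i(\E)=0$ for $i>0$, the tautological class is very ample, and the embedded scroll is the base locus of a special Cremona transformation. They hold for every $\G$ arising from case \eqref{c5}, by Fact~\ref{factgeneral}. They define an open set by Lemma~\ref{open}, and this set is not empty by \cite{St16}. This proves part \eqref{q2}. \qed

\section{The families}\label{secfam}
In this section we prove Corollary~\ref{families}.

\subsection{Irreducibility and dimensions}
The five cases are distinguished by $n$ and $\deg\B$, so by Lemma~\ref{open} each gives an open subset of the Hilbert scheme. In cases \eqref{c1}--\eqref{c4}, this subset is the image of an open set in a vector space of matrices of linear forms. It is therefore irreducible and unirational.

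In case \eqref{c5}, the base loci are parametrized by an open set of stable bundles $\G$, together with a basis of $H^0(\E)$. So this family is irreducible too. A base-point-free net of conics determines a stable bundle
\[
0\to\O(-3)\to\O(-1)^{\oplus3}\to\G\to0
\]
with $c_1=0$ and $c_2=3$. The bundle determines the net, by the uniqueness of minimal resolutions. The nets depend on $9$ parameters, so they give a general $\G$, and the family is unirational.

In case \eqref{c2}, by \S\ref{pfaff}, the base loci correspond to the $G_1$-orbits in an open subset of the space $\PP^{146}$ of linear maps $\PP^6\dashrightarrow\PP^{20}$. An element of $G_1$ that fixes an admissible $\PP^6$ pointwise also fixes every point $\varphi(x)$, so it is the identity. The dimension is $146-48=98$.

In case \eqref{c3}, by \S\ref{conclusion}, the base loci correspond to the $G_2$-orbits in an open subset of $\PP^{97}$. Suppose that an element \eqref{group} fixes an admissible $\PP^6$ pointwise. Then $g$ fixes $\ker A(x)$ for general $x\in\B$, so $g$ is scalar and we may take $g=1$. We get $c\,(Q+\Lambda_A(T))=Q$ on $V$. Evaluating at a point $(x,v)$ of $\PP(\F)\setminus\PP(\E)$ gives $c=1$. Then $T=0$, because $\det A(x)$ is not identically zero. So the action is free, and the dimension is $97-15=82$.

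\subsection{Rationality of the moduli space}
By Theorem~\ref{main}\eqref{main2}, the moduli space in case \eqref{c3} is birationally the quotient by $G_2$ of the Grassmannian of subspaces $\PP^6\subset\PP^{13}$. A general such subspace is the graph of a linear map $V_z\to\Sym$, where
\[
V_z=\{A\in\slt:\tr(zA)=0\}
\]
and $z$ is a traceless matrix defined up to scalars. The normal subgroup $\Sym\subset G_2$ acts by adding the maps $A\mapsto\Lambda_A(T)$. We are left with the vector bundle $\V$ of rank $36$, over an open set of $z$'s, whose fibres are $\mathrm{Hom}(V_z,\Sym)/\Sym$. The remaining group is $\mathrm{GL}_3$, acting by $A\mapsto gAg^{-1}$ and $Q\mapsto\det(g)\,g^{-\tp}Qg^{-1}$.

Diagonalizing $z$, we may restrict $\V$ to the projective line $\ell$ of diagonal traceless matrices, and replace $\mathrm{GL}_3$ by the group $(\CC^*)^3\rtimes\mathfrak{S}_3$ of monomial matrices. The torus acts trivially on $\ell$, and $\mathfrak{S}_3$ acts generically freely. The character $\diag(t_1,t_2,t_3)\mapsto t_1$ occurs once in $\Sym$. It occurs at least twice in $\mathrm{Hom}(V_z,\Sym)$, namely on the maps
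\[
A\mapsto a_{21}(E_{13}+E_{31}),\qquad A\mapsto a_{31}(E_{12}+E_{21}).
\]
So it occurs in $\V$.

The transposition $(2\,3)$ preserves the corresponding summand of $\V$ and acts generically freely on $\ell$. Hence, over an open subset of $\ell$, this summand has a non-zero invariant linear form. The three $\mathfrak{S}_3$-translates of this form give an equivariant map $\V\to\CC^3$, which is linear and surjective on a general fibre.

The torus acts simply transitively on $(\CC^*)^3\subset\CC^3$. So our quotient is birational to the quotient by $\mathfrak{S}_3$ of the preimage of $(1,1,1)$. This preimage is an affine bundle of rank $33$ over an open subset of $\ell$. It descends to an affine bundle over an open subset of $\ell/\mathfrak{S}_3\simeq\PP^1$. The moduli space is therefore rational of dimension $34$. \qed

\end{document}
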